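\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Expected Capacity of Fading Channels\\ over Two-Block Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a code spans more than one fading block, the channel states are no longer ordered by degradedness, and the maximum expected rate has been known only for two blocks with two fading states. This paper gives a converse bound and a coding scheme for two blocks with an arbitrary fading distribution, and shows that they meet in several cases. The expected capacity is determined exactly for any number of sufficiently separated fading states at every signal-to-noise ratio (SNR), and for Nakagami-$m$ fading, including Rayleigh fading, when $\snr\le m/(m+1)$. It is determined up to a vanishing term at high SNR for Rayleigh, Nakagami, Weibull and log-normal fading. Its low-SNR slope is determined for every fading distribution with finite mean. The results extend to several transmit antennas with isotropic fading.
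\end{abstract}

\section{Introduction}
We study the complex block-fading channel
\begin{equation}
Y[t]=\sqrt{G[t]}\,X[t]+Z[t]. \label{eq:Ch}
\end{equation}
The input has average power at most one, and the noise samples are independent $\mathcal{CN}(0,1)$ variables. The power gain is fixed during each long coherent block and is drawn afresh from a distribution $F_G$ for the next one. Only the receiver learns it. If a code may span just $L$ blocks, the amount of data that can be decoded depends on the $L$ gains. The largest achievable mean of the decoded rate is the \emph{expected capacity} $C_{exp}(F_G,L)$ \cite{SS03,EGL10}. As $L\to\infty$ it tends to the ergodic capacity $C_{erg}(F_G)=\E[\log(1+G)]$, which we assume to be finite.

For $L=1$ the fading states form a degraded broadcast channel, and Gaussian superposition coding is optimal \cite{Cov72,Ber74,SS03}. Yoo, Liu, Shamai and Tian \cite{YLST} derived an explicit formula for $C_{exp}(F_G,1)$ with $K$ fading states. They used it to show that the worst-case loss relative to $C_{erg}(F_G)$ is $\log K$ additively and $K$ multiplicatively, and they named the case $L>1$ as the first of their open problems.

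The obstacle is already present for $L=2$. A receiver with a strong first block and a receiver with a strong second block are not comparable, and they need not decode the same bits. One thus faces a parallel Gaussian broadcast channel with many receivers and general message sets. The product of two unmatched two-receiver channels was solved by El Gamal \cite{ElG80}. Two blocks with \emph{two} fading states were treated by Whiting and Yeh \cite{WY06} and by Cohen, Steiner and Shamai \cite{CSS20}. Beyond this case, the results known to us are achievable rates of particular layered schemes; see \cite{SS03} and the survey \cite{TSS21}.

Our first result concerns $K\ge2$ gains $0\le\gamma_1<\cdots<\gamma_K$ with probabilities $p_1,\ldots,p_K>0$. Let $p_{\min}:=\min_kp_k$. Call a real array $(s_{kl})$, $1\le k<K$, $1\le l\le K$, a \emph{flow} if the numbers $v_{kl}:=p_kp_ls_{kl}$, with $v_{0l}=v_{Kl}:=0$, satisfy
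\begin{equation}
v_{k-1,l}-v_{kl}+v_{l-1,k}-v_{lk}=p_kp_l-1_{\{k=l=1\}},\qquad 1\le k,l\le K. \label{eq:flow}
\end{equation}
Such an array routes the probability of each pair of gains along the $K\times K$ grid to the weakest pair.

\begin{theorem}\label{thm:K}
For every $K$-state distribution,
\begin{multline}
C_{exp}(F_G,2)\le\log(1+\gamma_1)\\
+\min_{s}\sum_{k=1}^{K-1}\sum_{l=1}^Kp_kp_l\max_{0\le\beta\le1}
\big[s_{kl}\log(1+\beta\gamma_{k+1})-(1+s_{kl})\log(1+\beta\gamma_k)\big], \label{eq:K}
\end{multline}
where the minimum is over nonnegative flows. Equality holds whenever
\begin{equation}
\gamma_{k+1}\ge3p_{\min}^{-3}\,\gamma_k,\qquad k=1,\ldots,K-2. \label{eq:sep}
\end{equation}
\end{theorem}

Condition \eqref{eq:sep} is unchanged when all gains are scaled, so it does not restrict the SNR. It is empty for $K=2$. The proof gives a weaker sufficient condition, \eqref{eq:diag} below.

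The next two results cover continuous fading. Write $\bG=(G_1,G_2)$ for the gains of the two blocks.

\begin{theorem}\label{thm:N}
If $F_G$ has a density, then
\begin{equation}
C_{exp}(F_G,2)\le\frac12\sup_{\Phi}\E\Big[\Phi(\bG)+\sum_{i=1}^2\log\big(1-G_i\,\partial_i\Phi(\bG)\big)\Big], \label{eq:V}
\end{equation}
where $\Phi$ ranges over Lipschitz functions on $[0,\infty)^2$ with $\Phi(0)=0$ and $0\le\partial_i\Phi(g)\le1/(1+g_i)$. Equality holds for Nakagami fading, whose gain density is proportional to $g^{m-1}e^{-mg/\snr}$, whenever $m\ge1$ and $\snr\le m/(m+1)$.
\end{theorem}

\begin{theorem}\label{thm:lim}
Let $G=\snr\cdot A$, and let $\bA=(A_1,A_2)$ consist of two independent copies of $A$.

1) Suppose that $\log A$ has a smooth positive density $f$ on $\mathbb R$ and that $f'/f$ is concave. Put $\xi:=(\log A_1,\log A_2)$. Then
\begin{equation}
\lim_{\snr\to\infty}\big[C_{erg}(F_G)-C_{exp}(F_G,2)\big]
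=\frac12\inf_u\E\Big[u(\xi)-\sum_{i=1}^2\log\partial_iu(\xi)\Big], \label{eq:high}
\end{equation}
where $u$ ranges over nonnegative Lipschitz functions on $\mathbb R^2$ with $0\le\partial_iu\le1$.

2) For every $A\ge0$ with finite mean,
\begin{equation}
\lim_{\snr\to0}\frac{C_{exp}(F_G,2)}{\snr}
=\frac12\sup_\phi\E\big[\phi(\bA)-\bA\cdot\nabla^+\phi(\bA)\big], \label{eq:low}
\end{equation}
where $\phi$ ranges over concave submodular functions on $[0,\infty)^2$ with $\phi(0)=0$ whose vector $\nabla^+\phi$ of right partial derivatives lies in $[0,1]^2$.
\end{theorem}

All four expressions are convex optimization problems, and none involves auxiliary random variables. We point out three consequences.
\begin{itemize}
\item The hypothesis of Theorem~\ref{thm:lim}, part 1), holds for Rayleigh, Nakagami, Weibull and log-normal fading. For Rayleigh fading, the high-SNR loss over one block is about $1.65$ nats \cite{SS03}. The two-block constant is given by \eqref{eq:high}, and every trial function $u$ bounds it from above.
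\item The supremum in \eqref{eq:low} is the best revenue from selling two goods to one buyer with values $A_1,A_2$ by an \emph{allocation-monotonic} mechanism, a class studied by Ben Moshe, Hart and Nisan \cite{BHN22}. The buyer's payoff is $a_1+a_2-\phi(a)$, and the payment corresponds to the decoded rate. For Rayleigh fading, the second block raises the slope from $1/e\approx0.368$ to $\frac12(2+\sqrt5)e^{-(1+\sqrt5)/2}\approx0.420$.
\item In all these cases independent Gaussian layers suffice. The messages must, however, be shared between the two blocks in a particular overlapping pattern in our construction, so that different receivers may decode sets of bits that are not nested.
\end{itemize}

The results do not settle every two-block channel. For closely spaced discrete gains, and for Rayleigh fading at a fixed $\snr>1/2$, we prove the upper bounds \eqref{eq:K} and \eqref{eq:V} but not their tightness.

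Sec.~\ref{sec:Pf} contains the proofs. A code is represented there by one function of the two gains. We bound the decoded rate in terms of this function, construct a code for each function with two global shape properties, and show that optimization produces those properties. Sec.~\ref{sec:MISO} treats several transmit antennas, and Sec.~\ref{sec:Con} discusses what remains open. Two technical lemmas are proved in the appendices.

\emph{Note}: Logarithms are natural. A function of two variables is \emph{submodular} if its increments in one variable are nonincreasing in the other. We write $\one=(1,1)$ and $e_1,e_2$ for the unit vectors.

\section{Proof of the Main Results}\label{sec:Pf}
\subsection{A Converse via the Entropy-Power Inequality}
We use broadcast codes with general message sets, as in \cite{EGL10}. Each block has length $n$. The encoder maps a string $W$ of $O(n)$ independent fair bits to $X=(X_1,X_2)\in\mathbb C^n\times\mathbb C^n$, with $\E\|X\|^2\le2n$. Both terminals may use common randomness $Q$, independent of the bits, the gains and the noise. The receiver selects a set $D=D(\bG,Q)$ of bit positions and estimates $W_D$. If the error probability tends to zero as $n\to\infty$, the expected rate $\liminf_n\E|D|\log2/(2n)$ is achievable. The supremum of these rates is $C_{exp}(F_G,2)$.

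For gains $g=(g_1,g_2)$ and powers $\beta\in[0,1]^2$, let
\[
c(g,\beta):=\log(1+\beta_1g_1)+\log(1+\beta_2g_2).
\]
Let $Y_g=(Y_1,Y_2)$ denote the output when the gains are $g$.

\begin{lemma}\label{lem:EPI}
Suppose that $(X,V)$ is independent of the noise and that $\E\|X_i\|^2\le n$ for $i=1,2$. Put $J(g):=I(X;Y_g|V)/n$. For every $g$ there is $b\in[0,1]^2$ such that $J(g)\ge c(g,b)$ and
\[
J(g+\delta e_i)-J(g)\le c(g+\delta e_i,b)-c(g,b),\qquad\delta\ge0,\quad i=1,2.
\]
\end{lemma}

\begin{proof}
Let $a_i(t)$ be the value of $I(X;Y_i|Y_{3-i},V)/n$ when block $i$ has gain $t$ and the other block has gain $g_{3-i}$. By the chain rule, $J(g+\delta e_i)-J(g)=a_i(g_i+\delta)-a_i(g_i)$. Also $J(g)\ge a_1(g_1)+a_2(g_2)$, because
$h(Y_1,Y_2|V)\ge h(Y_1|Y_2,V)+h(Y_2|Y_1,V)$.

For $0<t<t'$, the normalized output $X_i+Z_i/\sqrt t$ is obtained from the one at gain $t'$ by adding Gaussian noise of variance $1/t-1/t'$. The conditional entropy-power inequality \cite{Ber74} gives
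\[
\frac{e^{a_i(t)}}{t}\ge\frac{e^{a_i(t')}}{t'}+\frac1t-\frac1{t'}.
\]
Hence $(e^{a_i(t)}-1)/t$ is nonincreasing in $t$. It is at most one by the power constraint. Take $b_i$ to be its value at $t=g_i$, or $b_i=1$ if $g_i=0$. Then $a_i(t)\le\log(1+b_it)$ for $t\ge g_i$, with equality at $t=g_i$.
\end{proof}

\begin{prop}[Two-block delay, converse part]\label{prop:conv}
Let $R$ be an achievable expected rate. There are a nondecreasing, concave, submodular function $\Phi$ on $[0,\infty)^2$ with $\Phi(0)=0$, and a map $\beta:[0,\infty)^2\to[0,1]^2$, such that
\begin{equation}
\Phi(g+\delta e_i)-\Phi(g)\le c(g+\delta e_i,\beta(g))-c(g,\beta(g)) \label{eq:inc}
\end{equation}
for all $g$, $i$ and $\delta\ge0$, and
\begin{equation}
2R\le\E\big[\Phi(\bG)-c(\bG,\beta(\bG))\big]. \label{eq:conv}
\end{equation}
\end{prop}

\begin{proof}
Interchange the two blocks according to a fair coin included in $Q$. This preserves the performance and gives $\E\|X_i\|^2\le n$. Put $\Phi_n(g):=I(X;Y_g|Q)/n$.

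We may realize each weaker output as a noisier version of a stronger one. An increment of $n\Phi_n$ in $g_1$ is then $I(X;Y_1'|Y_1,Y_2,Q)$, where $Y_1'$ is the stronger output. It is nonnegative, and it equals $h(Y_1'|Y_1,Y_2,Q)$ minus a term that does not depend on $g_2$. So it cannot increase when $Y_2$ improves. Thus $\Phi_n$ is nondecreasing and submodular. It is also concave, since the mutual information across parallel Gaussian channels with any fixed input law is jointly concave in their SNRs \cite{PP09}. By Lemma~\ref{lem:EPI}, its increments are at most those of $c(\cdot,\one)$. Along a subsequence, $\Phi_n$ therefore converges locally uniformly to a function $\Phi$ with all these properties. Let $\beta_i(g)$ be the smallest number in $[0,1]$ for which \eqref{eq:inc} holds for every $\delta$.

For fixed $g$, write $D=D(g,Q)$ and
\[
R_n(g):=\frac1nH(W_D|Q),\qquad\epsilon_n(g):=\frac1nH(W_D|Y_g,Q).
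\]
Fano's inequality gives $\E\epsilon_n(\bG)\to0$. Along a further subsequence, $\epsilon_n(\bG)\to0$ almost surely. Apply Lemma~\ref{lem:EPI} at $g$ with $V=(Q,W_D)$. By the chain rule,
\[
\Phi_n(g)=R_n(g)-\epsilon_n(g)+J(g),\qquad\Phi_n(g')\le R_n(g)+J(g')\quad\text{for all }g'.
\]
Hence there is $b_n\in[0,1]^2$ such that
\begin{align*}
R_n(g)&\le\Phi_n(g)-c(g,b_n)+\epsilon_n(g),\\
\Phi_n(g+\delta e_i)-\Phi_n(g)&\le c(g+\delta e_i,b_n)-c(g,b_n)+\epsilon_n(g).
\end{align*}
If $\epsilon_n(g)\to0$, the second line shows that every limit point of $b_n$ is at least $\beta(g)$ in both coordinates. The first line then gives $\limsup_nR_n(g)\le\Phi(g)-c(g,\beta(g))$. The $R_n$ are uniformly bounded, so Fatou's lemma yields \eqref{eq:conv}.
\end{proof}

\subsection{Superposition Coding with Overlapping Message Sets}
Inequality \eqref{eq:inc} compares $g$ only with states that are stronger in one block. To construct a code we need a comparison with every state.

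\begin{defi}
A pair $\beta\in[0,1]^2$ \emph{supports} $\Phi$ at $g$ if $\Phi-c(\cdot,\beta)$ attains its maximum over the domain of $\Phi$ at $g$.
\end{defi}

\begin{prop}[Two-block delay, forward part]\label{prop:fwd}
Let $\mathcal G\subseteq[0,\infty)$ be a finite set or an interval. Let $\Phi$ be continuous and submodular on $\mathcal G^2$, with $\Phi\le c(\cdot,\one)$. Suppose that $\beta(g)$ supports $\Phi$ at $g$ for almost every $g\in\mathcal G^2$ under the law of $\bG$. Then
\[
2C_{exp}(F_G,2)\ge\E\big[\big(\Phi(\bG)-c(\bG,\beta(\bG))\big)1_{\{\bG\in\mathcal G^2\}}\big].
\]
\end{prop}

\begin{proof}
Define
\[
r(\beta):=\sup_{g\in\mathcal G^2}\big[\Phi(g)-c(g,\beta)\big].
\]
This is the counterpart of the canonical pricing function in \cite{BHN22}. It is nonincreasing, it is finite on $(0,1]^2$, and $r(\one)\le0$.

The function $r$ is also submodular. To see this, let $\beta\ge\beta'$ coordinatewise and let $g,h\in\mathcal G^2$. Put $g^*:=(g_1\wedge h_1,g_2\vee h_2)$ and $h^*:=(g_1\vee h_1,g_2\wedge h_2)$. Submodularity gives $\Phi(g)+\Phi(h)\le\Phi(g^*)+\Phi(h^*)$. Since $\log(1+\beta_ig_i)$ has a positive mixed derivative,
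\[
c(g,\beta)+c(h,\beta')\ge c\big(g^*,(\beta_1,\beta_2')\big)+c\big(h^*,(\beta_1',\beta_2)\big).
\]
Subtracting and taking suprema gives $r(\beta)+r(\beta')\le r(\beta_1,\beta_2')+r(\beta_1',\beta_2)$.

\emph{Messages.} Fix $0<\epsilon<1$ and an integer $N\ge2$. For $0\le i,j<N$, let $\beta^{ij}:=(1-i/N,1-j/N)$ and $\rho_{ij}:=r(\beta^{ij})$. If $i=N$ or $j=N$, let $\rho_{ij}:=\rho_{N-1,N-1}$. By monotonicity and submodularity,
\[
\mu_{kl}:=\rho_{k,l-1}+\rho_{k-1,l}-\rho_{kl}-\rho_{k-1,l-1}\ge0,\qquad1\le k,l\le N.
\]
Telescoping gives
\begin{equation}
\sum_{(k,l):\ k\le i\text{ or }l\le j}\mu_{kl}=\rho_{ij}-\rho_{00},\qquad 0\le i,j<N. \label{eq:cover}
\end{equation}
Split the data into independent messages $M_{kl}$ of $n(1-\epsilon)^2\mu_{kl}$ nats, rounded down to whole bits.

\emph{Codebook generation and encoding.} In each block we send the sum of $N-1$ layers. Layer $i$ of block~1 is a codeword indexed by all $M_{kl}$ with $k\le i$. Layer $j$ of block~2 is a codeword indexed by all $M_{kl}$ with $l\le j$. All codeword entries are independent $\mathcal{CN}(0,1/N)$ variables. The receiver simulates an $N$th layer in each block by adding independent noise of the corresponding variance.

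\emph{Decoding.} A receiver with gains $g$ chooses $0\le i,j<N$ to minimize
\[
(1-\epsilon)\rho_{ij}+c(g,\beta^{ij}).
\]
It decodes the messages with $k\le i$ or $l\le j$. These determine the first $i$ layers of block~1 and the first $j$ layers of block~2. For $i'\le i$ and $j'\le j$, put $\Delta_{i'j'}:=c(g,\beta^{i'j'})-c(g,\beta^{ij})$. By the choice of $(i,j)$,
\begin{equation}
(1-\epsilon)(\rho_{ij}-\rho_{i'j'})\le\Delta_{i'j'}. \label{eq:choice}
\end{equation}
For a candidate message tuple, let $q_{i'j'}$ be the likelihood of the output given the candidate's first $i'$ and $j'$ layers, with the other layers treated as Gaussian noise. The decoder looks for a unique candidate such that $\log(q_{ij}/q_{i'j'})\ge n(1-\epsilon/2)\Delta_{i'j'}$ whenever $\Delta_{i'j'}>0$.

\emph{Error probability.} The true tuple passes with probability tending to one, by the law of large numbers. For a false tuple, let $i'\le i$ be the largest index such that all its messages with $k\le i'$ are correct, and define $j'\le j$ similarly. By \eqref{eq:cover} and \eqref{eq:choice}, $\Delta_{i'j'}>0$, and at most $e^{n(1-\epsilon)\Delta_{i'j'}}$ false tuples have this pair $(i',j')$. The layers of such a tuple beyond $i'$ and $j'$ are independent of the output and of the transmitted layers. Hence $q_{ij}/q_{i'j'}$ has mean one, and by Markov's inequality the tuple passes with probability at most $e^{-n(1-\epsilon/2)\Delta_{i'j'}}$.

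The error probability therefore vanishes for every $g$, and so also on average over $\bG$. The mean transmit power is $1-1/N$. By Markov's inequality, some deterministic sequence of codebooks meets the power constraint and has vanishing error probability.

\emph{Decoded rate.} Suppose that $\beta(g)$ supports $\Phi$ at $g$, so that $r(\beta(g))=\Phi(g)-c(g,\beta(g))$. Compare the chosen $(i,j)$ with the grid point obtained by rounding $\beta(g)$ upward. This gives
\[
(1-\epsilon)\rho_{ij}+c(g,\beta^{ij})\le\Phi(g)-\epsilon\,r(\beta(g))+(g_1+g_2)/N.
\]
By the definition of $r$, we also have $\rho_{ij}+c(g,\beta^{ij})\ge\Phi(g)$. Subtracting,
\[
\rho_{ij}\ge r(\beta(g))-\frac{g_1+g_2}{\epsilon N}.
\]
(This is the familiar price-discount argument of mechanism design.) By \eqref{eq:cover}, the receiver obtains $n(1-\epsilon)^2(\rho_{ij}-\rho_{00})-O(1)$ nats, where $\rho_{ij}-\rho_{00}\ge\max(\rho_{ij},0)$. Let $N\to\infty$, apply Fatou's lemma, and then let $\epsilon\to0$.
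\end{proof}

Propositions~\ref{prop:conv} and \ref{prop:fwd} have the same rate expression. It remains to find near-optimal functions for the converse that are submodular and have supporting pairs.

\subsection{Finite-State Fading}
We now prove Theorem~\ref{thm:K}. Write $\Phi_{kl}:=\Phi(\gamma_k,\gamma_l)$. Multiplying \eqref{eq:flow} by $\Phi_{kl}$ and summing gives, for any flow,
\begin{equation}
\E\Phi(\bG)=\Phi_{11}+\sum_{k<K}\sum_lp_kp_ls_{kl}\big[(\Phi_{k+1,l}-\Phi_{kl})+(\Phi_{l,k+1}-\Phi_{lk})\big]. \label{eq:parts}
\end{equation}
Flows are used as multipliers in the same way in auction theory \cite{CDW16}. Take $s\ge0$ and substitute \eqref{eq:parts} into \eqref{eq:conv}. Bound each increment by \eqref{eq:inc}, and use $\Phi_{11}\le2\log(1+\gamma_1)$. For a block with the top gain $\gamma_K$, drop the nonpositive term $-\log(1+\beta_i\gamma_K)$. Maximizing over each remaining $\beta_i(g)$ separately gives \eqref{eq:K}.

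For the reverse inequality, put $n_k:=1/\gamma_k$. The derivative in $\beta$ of the bracket in \eqref{eq:K} is
\[
\frac{s_{kl}}{n_{k+1}+\beta}-\frac{1+s_{kl}}{n_k+\beta}.
\]
This is a difference of two marginal utility functions, as in \cite{YLST}, and it changes sign at most once. For $s_{kl}>0$ the maximizer is therefore $b_k(s_{kl})$, where
\begin{equation}
b_k(s):=\min\big\{1,\max\{0,\ s(n_k-n_{k+1})-n_{k+1}\}\big\}. \label{eq:clip}
\end{equation}
If $\gamma_1=0$, we set $b_1\equiv1$. Define the bounded, continuous, nondecreasing functions
\[
d_k(s):=\log\frac{1+b_k(s)\gamma_{k+1}}{1+b_k(s)\gamma_k},\qquad s\in\mathbb R.
\]
The following lemma is proved in Appendix~\ref{app:flow}.

\begin{lemma}\label{lem:flow}
There is a flow such that $s_{kl}$ is nonincreasing in $l$, $p_{\min}/2\le s_{kl}\le p_{\min}^{-2}$, and
\begin{equation}
d_k(s_{kl})+d_l(s_{l,k+1})=d_l(s_{lk})+d_k(s_{k,l+1}),\qquad1\le k,l<K. \label{eq:curl}
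\end{equation}
\end{lemma}

Fix this flow. Let $\beta_{kl}:=b_k(s_{kl})$ for $k<K$, and let $\beta_{Kl}:=0$.

\begin{prop}[Finite-state fading, forward part]\label{prop:K}
Equality holds in \eqref{eq:K}, and this flow attains the minimum, provided that
\begin{equation}
\beta_{k+1,l}\le\beta_{k,l+1},\qquad1\le k\le K-2,\quad1\le l<K. \label{eq:diag}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:curl}, we can define $\Phi$ on the grid by
\[
\Phi_{11}=2\log(1+\gamma_1),\qquad\Phi_{k+1,l}-\Phi_{kl}=\Phi_{l,k+1}-\Phi_{lk}=d_k(s_{kl}).
\]
This function is at most $c(\cdot,\one)$. It is submodular because $s_{kl}$ is nonincreasing in $l$. The same monotonicity, together with \eqref{eq:diag}, gives
\begin{equation}
\beta_{k'l'}\le\beta_{kl}\qquad\text{whenever }k'\ge k\text{ and }k'+l'\ge k+l. \label{eq:order}
\end{equation}

We claim that $(\beta_{kl},\beta_{lk})$ supports $\Phi$ at the point $(k,l)$. Consider $\Phi-c(\cdot,(\beta_{kl},\beta_{lk}))$. Its change on a step from $(j,m)$ to $(j+1,m)$ has the sign of $\beta_{jm}-\beta_{kl}$. Its change on a step from $(m,j)$ to $(m,j+1)$ has the sign of $\beta_{jm}-\beta_{lk}$. By \eqref{eq:order}, it cannot increase along a path from $(k,l)$ that only raises indices or only lowers them.

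To reach $(k',l')$ with $k'>k$ and $l'<l$, follow the staircase
\[
(k,l)\to(k+1,l)\to(k+1,l-1)\to(k+2,l-1)\to\cdots
\]
until one coordinate reaches its target, and then continue in a straight line. Each step $(j,m)\to(j+1,m)$ on this path has $j\ge k$ and $j+m\ge k+l$, so $\beta_{jm}\le\beta_{kl}$. Each step $(m,j+1)\to(m,j)$ has $j<l$ and $j+m\le k+l$, so $\beta_{jm}\ge\beta_{lk}$. Again the function cannot increase. The case $k'<k$, $l'>l$ is symmetric, and the claim follows.

Proposition~\ref{prop:fwd} now applies. By \eqref{eq:parts}, the rate it gives is the expression in \eqref{eq:K} evaluated at our flow.
\end{proof}

It remains to deduce \eqref{eq:diag} from \eqref{eq:sep}. If $\gamma_k=0$, the right side of \eqref{eq:diag} is one. Otherwise write $p=p_{\min}\le1/2$. Then
\begin{equation}
s_{k,l+1}(n_k-n_{k+1})-n_{k+1}\ge\Big[\frac p2\Big(\frac3{p^3}-1\Big)-1\Big]n_{k+1}\ge\frac{n_{k+1}}{p^2}. \label{eq:gap}
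\end{equation}
The last quantity is at least $s_{k+1,l}\,n_{k+1}$, so \eqref{eq:clip} gives \eqref{eq:diag}. This proves Theorem~\ref{thm:K}.

When all gains are large and well separated, their effect can be split from that of the probabilities. Let
\[
H_2(p):=\max_s\sum_{k<K}\sum_lp_kp_l\,\eta(s_{kl}),\qquad\eta(s):=(1+s)\log(1+s)-s\log s,
\]
where the maximum is over nonnegative flows.

\begin{coro}
If $\gamma_1\ge p_{\min}^{-2}$ and $\gamma_{k+1}\ge3p_{\min}^{-3}\gamma_k$ for all $k<K$, then
\[
C_{exp}(F_G,2)=\E\log G+\log\Big(1+\frac1{\gamma_1}\Big)-\sum_{k<K}p_k\log\Big(1-\frac{\gamma_k}{\gamma_{k+1}}\Big)-H_2(p).
\]
\end{coro}

\begin{proof}
Lemma~\ref{lem:flow} and the estimate \eqref{eq:gap}, now valid for every entry of the flow, show that $0<\beta_{kl}<1$ for $k<K$. Near our flow, the inner maximum in \eqref{eq:K} thus equals
\[
s_{kl}\log(\gamma_{k+1}/\gamma_k)-\log(1-\gamma_k/\gamma_{k+1})-\eta(s_{kl}).
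\]
By \eqref{eq:parts} with $\Phi(g)=\log g_1$, the weighted sum of the first terms is $\E\log G-\log\gamma_1$ for every flow. Our flow minimizes \eqref{eq:K}, so it is a local maximizer of $\sum p_kp_l\eta(s_{kl})$. By concavity it is a global maximizer.
\end{proof}

For one block with all states active, the formula of \cite{YLST} is this same expression with the entropy of $(p_1,\ldots,p_K)$ in place of $H_2(p)$.

\subsection{Nakagami Fading}
Suppose that $F_G$ has a density. Letting $\delta\to0$ in \eqref{eq:inc} gives $\partial_i\Phi\le\beta_i/(1+\beta_ig_i)$ almost everywhere. Hence $\partial_i\Phi\le1/(1+g_i)$ and $-\log(1+\beta_ig_i)\le\log(1-g_i\partial_i\Phi)$. This proves \eqref{eq:V}.

Tightness needs a new argument, because neighboring gains are now arbitrarily close. We state it in a form that will also serve at high SNR.

Let $f$ be a smooth positive probability density on a compact interval $[a,b]$, and let $B>0$. Let $\kappa(x,\beta)$ be either $\beta x$, or $\log(1+\beta x)$ with $a>0$. For fixed $\beta\in[0,B]$,
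\[
y:=\partial_\beta\kappa(x,\beta)
\]
is an increasing change of variable, equal to $x$ or to $x/(1+\beta x)$. We say that a slope $p$ at $x$ has \emph{level} $\beta$ if $p=\partial_x\kappa(x,\beta)$.

Let $S$ be smooth on $[a,b]\times[0,B]$ with $\partial_\beta S>0$, and put $\Psi:=\partial_x(fS)/f$. Define $\ell(x,p)$ by $\ell(x,0)=0$ and $\partial_p\ell(x,p)=S(x,\beta)$, where $\beta$ is the level of $p$. Call a Lipschitz function $\Phi$ on $[a,b]^2$ \emph{admissible} if each $\partial_i\Phi$ has level in $[0,B]$ at $x_i$. For such $\Phi$, let
\[
\mathcal J(\Phi):=\E\Big[\Phi(x)-\Phi(a,a)-\sum_{i=1}^2\ell(x_i,\partial_i\Phi(x))\Big],
\]
where $x_1,x_2$ are independent with density $f$.

\begin{lemma}\label{lem:shape}
Assume the following.
\begin{enumerate}
\item[(A1)] $S(x,0)\le0\le S(x,B)$ for all $x$, and $S(b,0)=0$.
\item[(A2)] $\Psi(\cdot,B)$ is nonincreasing, and for each $\beta$, $\Psi(\cdot,\beta)$ is concave as a function of $y$.
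\item[(A3)] For each $\beta$, $\partial_\beta S\cdot\partial_xy$ is a finite sum of squares of affine functions of $y$.
\end{enumerate}
Then for every admissible $T$ there is an admissible submodular $\Phi$ with
\begin{equation}
\mathcal J(\Phi)\ge\mathcal J(T)-2f(a)S(a,B)\big[\kappa(b,B)-\kappa(a,B)\big] \label{eq:shape}
\end{equation}
and with the following property. If $\Phi$ is differentiable at an interior point and its slopes there have levels $\beta_1,\beta_2$, then $\Phi(x)-\kappa(x_1,\beta_1)-\kappa(x_2,\beta_2)$ attains its maximum at that point.
\end{lemma}

The proof is in Appendix~\ref{app:shape}.

To finish the proof of Theorem~\ref{thm:N}, put $\nu:=m/\snr\ge m+1$. For an integer $N\ge2$, let $f$ be the gain density conditioned on $[a,b]=[1/N,N]$. Take
\[
B=1,\qquad\kappa=\log(1+\beta x),\qquad S=x(1+\beta x)-N(1-\beta)^{N^2}.
\]
Condition (A1) is immediate. With $z:=1+\beta x=1/(1-\beta y)$ we have $\partial_xy=z^{-2}$, so
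\[
\partial_\beta S\cdot\partial_xy=y^2+N^3(1-\beta)^{N^2-1}(1-\beta y)^2.
\]
This is (A3). Next,
\[
\Psi=\big[(m+1)z-\nu xz-1\big]-N(1-\beta)^{N^2}\Big[(m-1)\Big(\frac1y-\beta\Big)-\nu\Big].
\]
The derivative of the first bracket in $y$ is
\begin{equation}
z^2\big[(m+1)\beta-\nu(2z-1)\big]. \label{eq:deriv}
\end{equation}
Since $\nu\ge m+1$ and $z\ge1$ is nondecreasing in $y$, this is nonpositive and nonincreasing. The remaining term of $\Psi$ is concave in $y$ because $m\ge1$, and it vanishes at $\beta=1$. This proves (A2). Finally, integrating $S$ and using $dp\le d\beta$ gives
\[
0\le-\log(1-xp)-\ell(x,p)\le1/N.
\]

Let $T$ be any function allowed in \eqref{eq:V}, restricted to $[a,b]^2$. Take $\Phi$ from Lemma~\ref{lem:shape} and normalize it by $\Phi(a,a)=0$. It satisfies the hypotheses of Proposition~\ref{prop:fwd} with $\mathcal G=[a,b]$. The error term in \eqref{eq:shape} is $O(N^{-1}\log N)$, and $T(a,a)\le2/N$. Therefore
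\[
2C_{exp}(F_G,2)\ge\E\Big[\Big(T(\bG)+\sum_i\log(1-G_i\partial_iT(\bG))\Big)1_{\{\bG\in[a,b]^2\}}\Big]-O\Big(\frac{\log N}N\Big).
\]
The integrand is bounded in absolute value by $c(\bG,\one)$. Letting $N\to\infty$ proves Theorem~\ref{thm:N}.

\subsection{The High-SNR Limit}
Let $\Lambda$ denote the infimum in \eqref{eq:high}. The concave function $f'/f$ must be nonincreasing, since otherwise $f$ would tend to infinity at $-\infty$. So $f$ is log-concave and decays at least exponentially in both directions. The choice $u=\sum_i\log(1+e^{x_i})$ shows that $\Lambda<\infty$. Also $C_{erg}(F_G)=\log\snr+\E\log A+o(1)$. We use the coordinates $x_i=\log(g_i/\snr)$.

\emph{Converse part.} Choose $\Phi$ within $o(1)$ of the supremum in \eqref{eq:V}, and put $u_\snr(x):=c(g,\one)-\Phi(g)$. Then $u_\snr\ge0$, $0\le\partial_iu_\snr\le1$, and
\[
2(C_{erg}-C_{exp})\ge\E\Big[u_\snr(\xi)-\sum_i\log\Big(\partial_iu_\snr(\xi)+\frac1{1+G_i}\Big)\Big]-o(1).
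\]
The arguments of the logarithms are at most one, so all terms are nonnegative. Along any sequence on which the left side is bounded, the functions $u_\snr$ have bounded means and a common Lipschitz constant. A subsequence converges locally uniformly to a function $u$ allowed in \eqref{eq:high}. The arguments of the logarithms converge weakly to $\partial_iu$ on compact sets. Since $-\log$ is convex, lower semicontinuity gives $\liminf2(C_{erg}-C_{exp})\ge\Lambda$.

\emph{Forward part.} Fix $u$ for which the expectation in \eqref{eq:high} is finite, and let $N:=\lfloor\frac12\log\snr\rfloor$. Apply Lemma~\ref{lem:shape} to $f$ conditioned on $[a,b]=[-N,N]$, with
\[
B=1-N^{-2},\qquad\kappa=\beta x,\qquad S=\frac1{1-\beta}-(1-\beta)^N,\qquad T=B(x_1+x_2-u).
\]
Here $y=x$, and $S$ is nonnegative, free of $x$, and zero at $\beta=0$. Since $\Psi=Sf'/f$, conditions (A1)--(A3) hold. We have $0\le-\log(1-p)-\ell(x,p)\le1/N$, and the error term in \eqref{eq:shape} is $O(N^3f(-N))=o(1)$. Moreover,
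\[
1-\partial_iT\ge\partial_iu,\qquad T(x)-T(a,a)\ge x_1+x_2+2N-u(x)-4/N.
\]
Call the resulting function $\Phi_0$, and normalize it by $\Phi_0(a,a)=-2N$. With $\E_N$ denoting expectation conditioned on $\xi\in[a,b]^2$, we obtain
\begin{equation}
\E_N\Big[\Phi_0(\xi)+\sum_i\log(1-\partial_i\Phi_0(\xi))\Big]\ge\E_N\Big[\xi_1+\xi_2-u(\xi)+\sum_i\log\partial_iu(\xi)\Big]-o(1). \label{eq:hs}
\end{equation}

Set $\mathcal G:=[\snr\,e^{-N},\snr\,e^N]$ and $\Phi(g):=2\log\snr+\Phi_0(x)$. This function is submodular, and $\Phi(g)\le\log(g_1g_2)\le c(g,\one)$. At an interior point where $\nabla\Phi_0=(q_1,q_2)$, put
\[
\beta_i:=\frac{q_i}{(1-q_i)g_i}\le\frac{N^2e^N}{\snr}.
\]
For large SNR this is at most one. In the coordinates $x$, the function $c(\cdot,\beta)$ is convex and has gradient $(q_1,q_2)$ at this point, while $\Phi$ lies below its tangent plane there. Hence $\beta$ supports $\Phi$, and $c(g,\beta)=-\sum_i\log(1-q_i)$.

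The probability that $\bG\notin\mathcal G^2$ is $o(1/\log\snr)$. Proposition~\ref{prop:fwd} and \eqref{eq:hs} therefore give
\[
2C_{exp}(F_G,2)\ge2\log\snr+2\E\log A-\E\Big[u(\xi)-\sum_i\log\partial_iu(\xi)\Big]-o(1).
\]
Optimizing over $u$ proves \eqref{eq:high}.

\subsection{The Low-SNR Limit}
Write $\epsilon=\snr$ and $\pi(a):=\phi(a)-a\cdot\nabla^+\phi(a)$.

\emph{Converse part.} Take $\Phi$ from Proposition~\ref{prop:conv} for a rate within $o(\epsilon)$ of $C_{exp}(F_G,2)$. The functions $\phi_\epsilon(a):=\Phi(\epsilon a)/\epsilon$ are allowed in \eqref{eq:low}. Every sequence of them has a subsequence that converges locally uniformly to another allowed function $\phi$. By \eqref{eq:inc},
\[
\beta_i(\epsilon a)\ge\frac{\phi_\epsilon(a+\delta e_i)-\phi_\epsilon(a)}\delta.
\]
Letting first $\epsilon$ and then $\delta$ tend to zero gives
\[
\limsup_{\epsilon\to0}\frac{\Phi(\epsilon a)-c(\epsilon a,\beta(\epsilon a))}{\epsilon}\le\pi(a).
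\]
The fraction is at most $a_1+a_2$. So \eqref{eq:conv} and Fatou's lemma give the upper bound in \eqref{eq:low}.

\emph{Forward part.} Fix an allowed $\phi$. Each right partial derivative is nonincreasing in both variables. It is also lower semicontinuous, being a supremum of difference quotients. Thus $\nabla^+\phi(a)$ is the limit of the gradients at points of differentiability that approach $a$ from above, and so it is a supergradient. Consequently
\[
\pi(a)=\max_{a'}\big[\phi(a')-a'\cdot\nabla^+\phi(a)\big]
\]
is nonnegative and nondecreasing.

Fix $\lambda>1$, put $t_i:=\log(1+g_i)$, and define $\Phi(g):=(\epsilon/\lambda)\phi(\lambda t/\epsilon)$. This function is submodular and at most $c(g,\one)$. It is concave in $t$, with supergradient $q:=\nabla^+\phi(\lambda t/\epsilon)$. The function $\log(1-\beta_i+\beta_ie^{t_i})$ is convex in $t_i$ and vanishes at zero. Choose $\beta_i\in[0,1]$ so that its slope at the given point is $q_i$. Then $\beta$ supports $\Phi$ at $g$, and $c(g,\beta)\le q\cdot t$. Hence
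\[
\Phi(g)-c(g,\beta)\ge(\epsilon/\lambda)\,\pi(\lambda t/\epsilon).
\]
For $g=\epsilon a$ with $a$ fixed, $\lambda t/\epsilon\ge a$ once $\epsilon$ is small. Proposition~\ref{prop:fwd} and Fatou's lemma give $\liminf2C_{exp}/\epsilon\ge\E\pi(\bA)/\lambda$. Letting $\lambda\to1$ proves \eqref{eq:low}, and with it Theorem~\ref{thm:lim}.

For Rayleigh fading we can evaluate \eqref{eq:low} by integrating along rays, a method used by Armstrong \cite{Arm96} for multiproduct pricing. Write $\bA=\Sigma\omega$ with $\omega_1+\omega_2=1$. Then $\Sigma$ is independent of $\omega$, and $\Pr(\Sigma\ge t)=(1+t)e^{-t}$. Along each ray, minus the second derivative of $\phi$ is a nonnegative measure $\mu_\omega$ of mass at most one, and $\pi(\bA)=\int_0^\Sigma t\,d\mu_\omega(t)$ almost surely. Therefore
\[
\E\pi(\bA)\le\max_{t\ge0}\,t(1+t)e^{-t}.
\]
The maximum is at $t=(1+\sqrt5)/2$, and $\phi(a)=\min(a_1+a_2,t)$ attains the bound. This gives the slope stated in the introduction.

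\section{Several Transmit Antennas}\label{sec:MISO}
Now let $Y[t]=H[t]^\dagger X[t]+Z[t]$, where $X[t]\in\mathbb C^M$ has total average power at most one. The vector $H$ is redrawn in each block from a unitarily invariant distribution and is known only at the receiver. For Rayleigh fading over one block, Zamani and Khandani \cite{ZK12} showed that independent, equal-power antenna signals maximize the expected rate of multi-layer codes. The following result concerns two blocks and arbitrary codes.

\begin{theorem}
Theorems~\ref{thm:K}--\ref{thm:lim} hold for this channel with $G=\|H\|^2/M$.
\end{theorem}

\begin{proof}
Write the fading vector of block $i$ as $\|H_i\|U_i$, where $U_i$ is uniform on the unit sphere and independent of the norm. The output in that block is the output of \eqref{eq:Ch} with gain $G_i$ and input $\sqrt M\,U_i^\dagger X[t]$. Since $U_i$ is independent of $X$ and $\E[U_iU_i^\dagger]=I_M/M$, this input has the same mean power as $X[t]$. Every code is thus a scalar code whose common randomness includes $(U_1,U_2)$. All the upper bounds follow.

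For the lower bounds, draw the layer symbols in Proposition~\ref{prop:fwd} from $\mathcal{CN}(0,I_M/(MN))$. For every $(U_1,U_2)$, the projected codebooks have exactly the distribution of the scalar ones. So that proposition holds unchanged, and every lower bound was derived from it.
\end{proof}

Independent Rayleigh fading on $M$ antennas gives Nakagami fading with $m=M$. Its two-block expected capacity is therefore \eqref{eq:V} for $\snr\le M/(M+1)$, and its high-SNR loss is \eqref{eq:high}.

\section{Concluding Remarks}\label{sec:Con}
The two-block expected capacity can be found in the cases above without knowing the capacity region of the underlying broadcast channel. The converse only compares states that differ in one block. Comparisons between unordered states enter through the coding scheme, and Lemmas~\ref{lem:flow} and \ref{lem:shape} show that under our hypotheses they cost nothing.

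Two questions remain. The first is whether \eqref{eq:V} is tight for Rayleigh fading at every SNR. Our restriction comes from the sign of \eqref{eq:deriv}, and Theorem~\ref{thm:lim} and its proof show that any gap vanishes at high SNR. The second concerns $L\ge3$. The proof of Proposition~\ref{prop:conv} carries over, but the message rates $\mu_{kl}$ become mixed differences of order $L$. Submodularity does not control their signs, so either a different scheme or a stronger converse appears to be needed.

\appendix
\section{Proof of Lemma~\ref{lem:flow}}\label{app:flow}
Flows exist: one example is $v_{kl}=\frac12(p_l+1_{\{l=1\}})\sum_{j>k}p_j$ for $1\le k<K$. For $\epsilon>0$, let $d_k^\epsilon(s):=d_k(s)+\epsilon s$. Minimize
\[
\sum_{k<K}\sum_lp_kp_l\int_0^{s_{kl}}d_k^\epsilon(\sigma)\,d\sigma
\]
over all real flows. The objective is continuous and coercive, so a minimizer exists. Adding a constant to $v_{kl}$ and $v_{l,k+1}$, and subtracting it from $v_{lk}$ and $v_{k,l+1}$, preserves \eqref{eq:flow}. The minimizer therefore satisfies \eqref{eq:curl} with $d^\epsilon$ in place of $d$. We show that it has the stated monotonicity and bounds. A limit point as $\epsilon\to0$ then proves the lemma.

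\emph{Monotonicity.} For $1\le k,l<K$ let $a_{kl}:=p_k(s_{kl}-s_{k,l+1})$, and let $a_{0l}=a_{Kl}:=0$. The functions $d_k^\epsilon$ are strictly increasing, so \eqref{eq:curl} shows that $a_{kl}$ and $a_{lk}$ have the same sign. Put
\[
\Gamma_{kl}:=\frac{a_{k-1,l}-a_{kl}}{p_k}+\frac{a_{k+1,l}-a_{kl}}{p_{k+1}}.
\]
Divide \eqref{eq:flow} by $p_kp_l$. Add the resulting equations at $(k,l)$ and $(k+1,l+1)$, and subtract those at $(k+1,l)$ and $(k,l+1)$. We get
\[
\Gamma_{kl}+\Gamma_{lk}=-p_1^{-2}1_{\{k=l=1\}}\le0.
\]
The set $\mathcal N:=\{(k,l):a_{kl}<0\}$ is symmetric, so $\sum_{\mathcal N}\Gamma_{kl}\le0$. On the other hand, fix $l$ and a maximal run $k_1\le k\le k_2$ of indices with $(k,l)\in\mathcal N$. Then
\[
\sum_{k=k_1}^{k_2}\Gamma_{kl}=\frac{a_{k_1-1,l}-a_{k_1l}}{p_{k_1}}+\frac{a_{k_2+1,l}-a_{k_2l}}{p_{k_2+1}}>0.
\]
Thus $\mathcal N$ is empty, and $s_{kl}$ is nonincreasing in $l$.

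\emph{Bounds.} Summing \eqref{eq:flow} over all points with first index greater than $k$ gives
\begin{equation}
\sum_lv_{kl}=\sum_{j>k}p_j. \label{eq:cut}
\end{equation}
Summing it only over the points $(j,K)$ with $j>k$, and using \eqref{eq:cut} for $K-1$, gives
\[
v_{kK}=\sum_{j>k}(p_jp_K-v_{K-1,j})=\sum_{j\le k}p_j\,(p_{K-1}s_{K-1,j}-p_K).
\]
The last factor is nonincreasing in $j$. Hence $v_{kK}/(p_1+\cdots+p_k)$ is nonincreasing in $k$. Equation \eqref{eq:flow} at $(K,K)$ says that $v_{K-1,K}=p_K^2/2$. It follows that $v_{kK}\ge p_kp_K^2/2$ for all $k<K$, and so $s_{kl}\ge s_{kK}\ge p_K/2$. All the $v_{kl}$ with $1\le k<K$ are now positive, and \eqref{eq:cut} gives $s_{kl}\le1/(p_kp_l)$. \qed

\section{Proof of Lemma~\ref{lem:shape}}\label{app:shape}
We split $-\mathcal J$, up to boundary terms, into three convex parts. We show that a proximal step for each part preserves the required shape, and then iterate these steps.

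For $\beta\in[0,B]^2$ write $\kappa_\beta(x):=\kappa(x_1,\beta_1)+\kappa(x_2,\beta_2)$, and let $\bar\kappa:=\kappa_{(B,B)}$. By (A1), for each $x$ there is a unique level in $[0,B]$ at which $S(x,\cdot)$ vanishes. Let $p_-(x)$ be the corresponding slope, and let $p_+(x):=\partial_x\kappa(x,B)$. Let $\mathcal K$ be the class of Lipschitz functions $\Phi$ on $[a,b]^2$ such that:
\begin{enumerate}
\item[(K1)] $p_-(x_i)\le\partial_i\Phi\le p_+(x_i)$ for $i=1,2$;
\item[(K2)] $\Phi$ is submodular;
\item[(K3)] for every $\beta\in[0,B]^2$, $\Phi-\kappa_\beta$ is concave in the coordinates $y_i=\partial_\beta\kappa(x_i,\beta_i)$.
\end{enumerate}
Coordinates of this kind are used in the theory of screening \cite{FKM11}. A critical point of a concave function is a maximum, so (K3) implies the last property in the lemma. Up to additive constants, $\mathcal K$ is compact under uniform convergence. It contains $\bar\kappa$, because $\kappa(x,B)-\kappa(x,\beta)$ equals $(B-\beta)y$ or $\log(1+(B-\beta)y)$. It suffices to find $\Phi\in\mathcal K$ satisfying \eqref{eq:shape}.

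\emph{Step 1: A one-dimensional problem.} Extend $\ell$ smoothly to all real $p$, keeping $\partial_p^2\ell$ between two positive constants. Let $v_0:=f(a)S(a,B)\ge0$, and fix $\tau>0$. For a Lipschitz function $\varphi$ on $[a,b]$, let $\theta=P\varphi$ be the unique minimizer in $H^1(a,b)$ of the strictly convex, coercive functional
\[
\int_a^b\Big[\ell(x,\theta')+\frac{(\theta-\varphi)^2}{2\tau}\Big]f\,dx+v_0\theta(a).
\]
The Euler--Lagrange equation is
\begin{equation}
v=f\,\partial_p\ell(x,\theta'),\qquad\tau v'=f\,(\theta-\varphi), \label{eq:EL}
\end{equation}
with $v(a)=v_0$ and $v(b)=0$. Hence $\theta\in C^2[a,b]$, and its slope has level $B$ at $a$ and level $0$ at $b$. We need two comparison facts.

(i) \emph{The map $P$ commutes with adding constants and preserves order.} The first claim is clear. If $\varphi\le\tilde\varphi$, then \eqref{eq:EL} and an integration by parts give
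\[
\int f\,[(\theta-\tilde\theta)^+]^2\le-\tau\int_{\{\theta>\tilde\theta\}}(v-\tilde v)(\theta'-\tilde\theta')\le0,
\]
so $\theta\le\tilde\theta$.

(ii) \emph{Suppose that $(\varphi,\theta,v)$ and $(\tilde\varphi,\tilde\theta,\tilde v)$ solve \eqref{eq:EL}, that $\varphi'\le\tilde\varphi'$, and that $v\le\tilde v$ at both endpoints. Then $\theta'\le\tilde\theta'$.} Otherwise there is an interval on whose interior $v-\tilde v$ is positive and at whose ends it is zero. There $\theta'>\tilde\theta'$, so $(v-\tilde v)'/f$ is nondecreasing by \eqref{eq:EL}. Then $v-\tilde v$ is convex in the variable $\int_a^xf$, which is a contradiction.

\emph{Step 2: Preservation of (K1) and (K2).} Let $\Phi\in\mathcal K$, and define $\Theta(\cdot,x_2):=P\Phi(\cdot,x_2)$. Condition (K1) for $i=2$ says that the difference of any two rows lies between two given constants. By (i), it passes to $\Theta$. Applying (ii) to two rows gives (K2).

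For (K1) with $i=1$, we apply (ii) with two explicit solutions of \eqref{eq:EL}. For the lower bound, take $v=0$ and $\theta=\varphi=\int_a^xp_-$. For the upper bound, take
\[
\tilde\theta=\kappa(\cdot,B),\qquad\tilde v=fS(\cdot,B),\qquad\tilde\varphi=\kappa(\cdot,B)-\tau\Psi(\cdot,B).
\]
Here $\tilde\varphi'\ge p_+$ by (A2). The endpoint inequalities hold in both cases by (A1).

\emph{Step 3: Preservation of (K3).} We adapt the concavity maximum principle of Korevaar \cite{Kor83}. Given $\beta$ and two points $x^1,x^2$ of the square, let $x^0$ be their midpoint in the $y$ coordinates. Put
\[
M(\beta,x^1,x^2):=\tfrac12(\Theta-\kappa_\beta)(x^1)+\tfrac12(\Theta-\kappa_\beta)(x^2)-(\Theta-\kappa_\beta)(x^0).
\]
This is a continuous function on a compact set. Choose a maximizer over all its arguments, including $\beta$. We must show that $M\le0$ there. For $j=0,1,2$, let $y^j$ be the first $y$ coordinate of $x^j$. Let $\psi_j$ be $\Theta-\kappa_\beta$ on the row through $x^j$, as a function of that coordinate. The sign of $\psi_j'$ is the sign of the level of $\partial_1\Theta$ minus $\beta_1$.

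We first arrange that $\psi_0'(y^0)=0$. If $\kappa=\beta x$ or $x_1^1=x_1^2$, then $M$ does not depend on $\beta_1$, and we take $\beta_1$ to be the level at $x^0$. Otherwise $\kappa=\log(1+\beta x)$ and $\partial_\beta y=-y^2$. Differentiate $M$ in $\beta_1$ with $x^1,x^2$ fixed. The explicit derivatives of $\kappa_\beta$ cancel, because $y^0=(y^1+y^2)/2$. The motion of $x^0$ leaves
\[
\partial_{\beta_1}M=\tfrac14(y^1-y^2)^2\,\psi_0'(y^0).
\]
The level at $x^0$ lies in $[0,B]$. If it differed from $\beta_1$, moving $\beta_1$ toward it would increase $M$. So $\psi_0'(y^0)=0$ in this case too.

For $j=1,2$, the derivative of $M$ in $y^j$ is now $\frac12\psi_j'(y^j)$. It vanishes if $a<x_1^j<b$. If $x_1^j=a$, it is nonpositive by maximality and nonnegative because the level at $a$ is $B$. If $x_1^j=b$, it is nonnegative by maximality and nonpositive because the level at $b$ is $0$. Thus all three points have level $\beta_1$. In particular, $x^1$ and $x^2$ cannot lie on the two opposite sides $x_1=a$ and $x_1=b$.

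Let $\sigma$ be an affine function, and move each $y^j$ to $y^j+t\sigma(y^j)$. This preserves the midpoint relation. By the preceding remark, it is feasible for small $t$ of at least one sign. The first derivative of $M$ in $t$ is zero, so maximality gives
\[
\tfrac12\sum_{j=1}^2\sigma(y^j)^2\psi_j''(y^j)\le\sigma(y^0)^2\psi_0''(y^0).
\]
At a point of level $\beta_1$, the derivative of the level in $x_1$ is $\partial_xy\cdot\psi_j''$. Equation \eqref{eq:EL} at $x^j$ therefore reads
\[
\frac{\Theta-\Phi}\tau=\Psi+\partial_\beta S\cdot\partial_xy\cdot\psi_j''.
\]
Sum the preceding inequality over the affine functions in (A3), and use the concavity in (A2). The result is
\[
\tfrac12(\Theta-\Phi)(x^1)+\tfrac12(\Theta-\Phi)(x^2)\le(\Theta-\Phi)(x^0).
\]
So $M$ is at most the same expression formed with $\Phi$ in place of $\Theta$, which is nonpositive by (K3). We conclude that $\Theta\in\mathcal K$.

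\emph{Step 4: Iteration.} On Lipschitz functions define
\begin{align*}
\mathcal F_1(\Phi)&:=\E\big[\ell(x_1,\partial_1\Phi)+v_0\big(\Phi(a,x_2)-\Phi(x)\big)\big],\\
\mathcal F_2(\Phi)&:=\E\big[\ell(x_2,\partial_2\Phi)+v_0\big(\Phi(x_1,a)-\Phi(x)\big)\big],\\
\mathcal F_3(\Phi)&:=\max(\Phi-\bar\kappa)+\bar\kappa(a,a)-\E\Phi.
\end{align*}
These functionals are convex and unchanged by adding constants. On $\mathcal K$ they are bounded, and lower semicontinuous under uniform convergence. For admissible $\Phi$, the maximum in $\mathcal F_3$ is attained at $(a,a)$, so
\begin{equation}
-2v_0\big[\kappa(b,B)-\kappa(a,B)\big]\le\mathcal J(\Phi)+\sum_{j=1}^3\mathcal F_j(\Phi)\le0. \label{eq:FJ}
\end{equation}

Write $\|\Phi\|^2:=\E\Phi^2$. The proximal step for $\mathcal F_j$ sends $\Phi$ to the minimizer $\Phi^+$ of $\mathcal F_j(\cdot)+\|\cdot-\Phi\|^2/(2\tau)$. Each of these steps preserves $\mathcal K$. For $j=1$ the minimizer is $\Theta+\tau v_0$, and the case $j=2$ is symmetric. For $j=3$, pointwise minimization under a fixed bound on the maximum gives
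\[
\Phi^+=\min(\Phi+\tau,\ \bar\kappa+t)
\]
for some constant $t$. Taking a minimum preserves (K1) and (K3). For (K2), note that $\bar\kappa-\Phi^+=\max(\bar\kappa-\Phi-\tau,-t)$. This is a convex nondecreasing function of a nondecreasing supermodular function, and is therefore supermodular.

Start from $\bar\kappa$ and apply the three steps cyclically, as in the incremental proximal method \cite{Bert11}. By convexity, each step satisfies
\[
2\tau\big[\mathcal F_j(\Phi^+)-\mathcal F_j(T)\big]+\|\Phi^+-\Phi\|^2\le\|\Phi-T\|^2-\|\Phi^+-T\|^2.
\]
The right sides telescope. Hence some cycle $\Phi_0,\Phi_1,\Phi_2,\Phi_3\in\mathcal K$ satisfies
\[
\sum_{j=1}^3\Big[\mathcal F_j(\Phi_j)-\mathcal F_j(T)+\frac{\|\Phi_j-\Phi_{j-1}\|^2}{2\tau}\Big]\le\tau.
\]
Since the $\mathcal F_j$ are bounded on $\mathcal K$, we have $\|\Phi_j-\Phi_{j-1}\|^2=O(\tau)$. Subtract $\Phi_0(a,a)$ from all four functions and let $\tau\to0$. Along a subsequence they converge uniformly to a single $\Phi\in\mathcal K$. Lower semicontinuity gives $\sum_j\mathcal F_j(\Phi)\le\sum_j\mathcal F_j(T)$, and \eqref{eq:FJ} then gives \eqref{eq:shape}. \qed

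\end{document}
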